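\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{criterion}{Criterion}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}

\title[Homographic rotopulsators]{Classification of the homographic rotopulsators of the curved $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $N$ and all positive masses, the homographic rotopulsators of the $N$-body problem in $\mathbb S^3$ and $\mathbb H^3$. This class corresponds to the rotating and pulsating homographic solutions of Euclidean space, and it contains every rotopulsator that has a turning point. Unlike in earlier classifications, the bodies may lie at different distances from the axis. We prove that the moving bodies have equal masses and form one orbit of a finite abelian group of isometries, and that any other bodies rest at symmetric points of the axis. We also classify the orbits that are homographic about a centre, with an arbitrary time-dependent rotation, in $\mathbb H^3$ and in a hemisphere of $\mathbb S^3$. They are the regular polygons, the five Platonic solids, the cuboctahedron, and the icosidodecahedron, with equal masses and an optional central body, and only the polygons can rotate. Consequently, bodies of distinct masses admit pulsating homographic orbits of these kinds if and only if space is flat.
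\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In Euclidean space, any $N$ masses can move so that their configuration rotates, expands, and contracts without changing its shape. Diacu and Kordlou introduced rotopulsators to carry these motions over to spaces of constant curvature, \cite{DK}. Their examples have two or three equal masses in symmetric position, and they asked whether there are others, with more bodies, less symmetry, or unequal masses. We answer this question for the rotopulsators that correspond to the Euclidean homographic solutions, by listing all of them. We first explain why the question matters and recall what is known about it.

\section{Motivation}

One aim of the curved $N$-body problem is to find orbits that occur for only one sign of the curvature, so that the dynamics reveals the geometry, \cite{DK}. The first candidate was Lagrange's equilateral triangle. In flat space it is a solution for all masses, whereas in curved space an equilateral triangle that rotates about its centre must carry equal masses, \cite{DPS}, \cite{DP}.

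This comparison has two weaknesses. First, relative equilibria exist for all masses in curved space too, \cite{DSZ}, so curvature deforms them without destroying them. Second, a flat Lagrangian triangle with unequal masses does not rotate about its centre either: its bodies lie at different distances from the axis. To separate the geometries we must therefore consider orbits whose size varies, and we must allow unequal radii and arbitrary angles. The question is whether some choice of these parameters can compensate for the curvature, as it does for relative equilibria. We will see that it cannot.

\section{A brief history of homographic orbits}

Euler and Lagrange found the homographic solutions of the Newtonian 3-body problem. Lagrange, for $N=3$, and Pizzetti, for all $N$, proved that a homographic solution in $\mathbb R^3$ either does not rotate or is planar and rotates about a fixed axis, \cite{Piz}, \cite{Win}. In both cases the configuration is central, and every planar central configuration yields solutions in which the bodies describe similar conics. There are such configurations for all masses, and no classification of them is known.

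In curved space, Diacu and P\'erez-Chavela studied the symmetric Lagrangian and Eulerian orbits, \cite{DP}. Diacu proved that regular polygons require equal masses, \cite{D}, and Tibboel excluded irregular polygons of varying size inscribed in a circle centred on the axis, \cite{T1}. After rotopulsators were defined, Diacu and Thorn treated rectangles, \cite{DT}. Tibboel then described, for all $N$, the rotopulsators whose bodies have a common distance from the axis, \cite{T2}, \cite{T4}, and also considered a circle of bodies with one more at its centre, \cite{T3}. These results assume from the start that the bodies off the axis have equal radii. In related work, Fujiwara, P\'erez-Chavela, and Zhu showed that rigid motions on $\mathbb S^2$ are relative equilibria, \cite{FPZ}, and collinear motions are studied in \cite{BBJP}.

We borrow several ideas. Tibboel used the linear independence of the force terms, viewed as functions of the size. Complexifying the equations and giving the distances both signs is familiar from the theory of central configurations, \cite{AK}. Our treatment of a variable axis adapts Pizzetti's argument, and the polyhedra come from a theorem of Leech, \cite{L}. The main new step is the proof that unequal radii are impossible.

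\section{Summary of results}

Sections 5 and 6 contain the equations and the definitions. We call a rotopulsator homographic if its radii in one of the two planes of rotation keep constant ratios. In Section 7 we show that this property is automatic if there is an instant at which all the radii are stationary, and also for bounded rotopulsators with a hyperbolic rotation.

In Section 8 we prove that the bodies off the axis have equal radii. Averaging the equations over the signs of the mutual distances removes gravity and leaves room for at most two radii. A count of zeros and poles on a conic then excludes two.

Section 9 gives the classification, Theorem \ref{main}, which holds for all five types of rotation. In $\mathbb H^3$ the only homographic rotopulsators are regular polygons of equal masses, possibly with a central body. In $\mathbb S^3$ they are orbits of finite subgroups of $SO(2)\times SO(2)$, with equal masses, possibly with a second orbit at rest on the axis.

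In Section 10 we keep only a centre fixed, and allow the rotation to be arbitrary or absent. Theorem \ref{centred} is a curved version of the theorem of Lagrange and Pizzetti, in which the central configurations are replaced by the regular polygons and seven polyhedra. Corollary \ref{flat} is the resulting characterization of flat space. Section 11 says what we have not proved.

\section{Equations of motion}

Let $\sigma=1$ for $\mathbb S^3\subset\mathbb R^4$ and $\sigma=-1$ for $\mathbb H^3\subset\mathbb R^{3,1}$, the inner product having signature $(+,+,+,\sigma)$. We write $\sn,\cs$ for $\sin,\cos$ when $\sigma=1$ and for $\sinh,\cosh$ when $\sigma=-1$. Consider $N\ge2$ bodies with masses $m_k>0$, positions ${\bf q}_k$, and mutual distances $d_{kl}$, and put
$$
c_{kl}=\cs d_{kl}=\sigma\,{\bf q}_k\cdot{\bf q}_l,\qquad S_{kl}=(\sn d_{kl})^{-3}=[\sigma(1-c_{kl}^2)]^{-3/2}.
$$
The equations of motion, \cite{DK}, are
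\begin{equation}\label{motion}
\ddot{\bf q}_k=\sum_{l\ne k}m_lS_{kl}({\bf q}_l-c_{kl}{\bf q}_k)-\sigma(\dot{\bf q}_k\cdot\dot{\bf q}_k){\bf q}_k,\quad k=1,\dots,N.
\end{equation}
Solutions are analytic, and no two bodies coincide or are antipodal. The total angular momentum is conserved, and so is the energy
$$
E=\frac12\sum_km_k\,\dot{\bf q}_k\cdot\dot{\bf q}_k-U,\qquad U=\sum_{k<l}\frac{m_km_lc_{kl}}{\sn d_{kl}}.
$$

We use the coordinates $\theta,\varphi,\psi$ given by
$$
{\bf q}=(r\cos\varphi,\ r\sin\varphi,\ \rho\sn\psi,\ \rho\cs\psi),\qquad r=\sn\theta,\quad\rho=\cs\theta,
$$
in which the metric is $d\theta^2+r^2d\varphi^2+\rho^2d\psi^2$. The geodesic $r=0$ is called the \emph{axis}. Let $\mathbf T$ be the group of isometries $(\varphi,\psi)\mapsto(\varphi+a,\psi+b)$, whose elements we write as $(a,b)$. In $\mathbb S^3$ it is a torus, $(\pi,\pi)$ is the antipodal map, and an isometry exchanges the two coordinate planes, hence the roles of $(r,\varphi)$ and $(\rho,\psi)$.

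\section{Basic definitions}

In this section we define the orbits that we will classify.

\begin{definition}[{\bf Rotopulsators}]\label{def-roto}
A solution of system \eqref{motion} is called a rotopulsator if it has the form
$$
\theta_k=\theta_k(t),\quad \varphi_k=\alpha(t)+a_k,\quad \psi_k=\beta(t)+b_k,\quad k=1,\dots,N,
$$
with $a_k,b_k$ constant and $\theta_k,\alpha,\beta$ of class $C^2$, if some mutual distance is not constant, and if the angular momenta
$$
A=I\dot\alpha,\quad B=J\dot\beta,\qquad\text{where}\quad I=\sum_km_kr_k^2,\quad J=\sum_km_k\rho_k^2,
$$
are not both zero.
\end{definition}

\begin{remark}
The sign of $\sigma$ and the vanishing of $A$ or $B$ give the five types of \cite{DK}. This is the unified form proposed in \cite[Section 6]{DK} and used in \cite{T4}. The separate definitions in \cite{DK} of the types with one rotation, read literally, also allow the bodies to slide relative to each other along or around the axis. We do not consider such motions.
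\end{remark}

For a rotopulsator, $c_{kl}=\sigma r_kr_l\cos(a_l-a_k)+\rho_k\rho_l\cs(b_l-b_k)$. Taking the inner product of \eqref{motion} with the three coordinate vectors, we obtain
\begin{align}
\ddot\theta_k&=r_k\rho_k(\dot\alpha^2-\sigma\dot\beta^2)+\sum_{l\ne k}m_lS_{kl}\big[\rho_kr_l\cos(a_l-a_k)-r_k\rho_l\cs(b_l-b_k)\big],\label{radial}\\
\frac{d}{dt}(r_k^2\dot\alpha)&=r_k\sum_{l\ne k}m_lS_{kl}\,r_l\sin(a_l-a_k),\label{torque-a}\\
\frac{d}{dt}(\rho_k^2\dot\beta)&=\rho_k\sum_{l\ne k}m_lS_{kl}\,\rho_l\sn(b_l-b_k).\label{torque-b}
\end{align}

\begin{remark}\label{equal-b}
In $\mathbb H^3$, if the right-hand sides of \eqref{torque-b} vanish, then all the $b_k$ are equal. This follows by looking at a body with the largest $b_k$.
\end{remark}

\begin{definition}[{\bf Homographic rotopulsators}]\label{def-hom}
A rotopulsator is called homographic if the functions $r_1^2,\dots,r_N^2$, or else the functions $\rho_1^2,\dots,\rho_N^2$, are constant multiples of a single function.
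\end{definition}

In other words, the projection of the orbit on one of the two coordinate planes keeps its shape. Nothing is assumed about the ratios, the phases, or the masses. In the Euclidean plane, the same conditions define the homographic solutions that rotate and change size.

\begin{definition}[{\bf Centred homographic orbits}]\label{def-centred}
A solution of system \eqref{motion} is called a centred homographic orbit if
$$
{\bf q}_k=\big(r(t)R(t)\xi_k,\ h_k(t)\big),\qquad h_k=(1-\sigma r^2|\xi_k|^2)^{1/2}>0,
$$
where the $\xi_k\in\mathbb R^3$ are constant, $r(t)>0$ and $R(t)\in SO(3)$ are of class $C^2$, and $r$ is not constant.
\end{definition}

Here the projection on the tangent space at the centre $(0,0,0,1)$ is homographic in the classical sense. For $\sigma=1$ the bodies lie in an open hemisphere.

\section{Homographic rotopulsators}

In this section we give conditions under which a rotopulsator must be homographic, and then write its equations in terms of a single size parameter.

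\subsection{Criterion for homographic rotopulsators}

Every noncircular Keplerian conic has a pericentre. The first condition below asks only for the analogue of this point.

\begin{criterion}\label{crit}
A rotopulsator is homographic in each of the following cases:

{\rm(i)} it has a turning point, i.e.\ an instant at which $\dot\theta_1=\dots=\dot\theta_N=0$;

{\rm(ii)} $A\ne0$ and the $a_k$ are equal modulo $\pi$;

{\rm(iii)} $\sigma=-1$, $B\ne0$, and the solution exists for all $t\ge0$ with bounded mutual distances.
\end{criterion}

\begin{proof}
(i) Let the turning point be $t=0$. In \eqref{radial} we replace $\dot\alpha$ by $A/I$ and $\dot\beta$ by $B/J$. If $A=0$, then $r_k\dot\alpha=0$ and we omit that term, and likewise if $B=0$. We obtain an autonomous system $\ddot\theta=F(\theta)$, so by uniqueness the $\theta_k$ are even functions of $t$. Suppose $A\ne0$. The left-hand side of \eqref{torque-a}, the derivative of $Ar_k^2/I$, is odd, while the right-hand side is even. Both vanish, so $r_k^2/I$ is constant near $t=0$, and by analyticity for all time. If $B\ne0$, we argue in the same way with \eqref{torque-b}.

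(ii) The right-hand side of \eqref{torque-a} vanishes, so $r_k^2/I$ is constant.

(iii) The function $\sum_kb_km_k\rho_k^2B/J$ is bounded. By \eqref{torque-b}, its derivative is
$$
-\sum_{k<l}m_km_lS_{kl}\,\rho_k\rho_l\,(b_k-b_l)\sinh(b_k-b_l),
$$
which stays below a negative constant unless all the $b_k$ are equal. So they are equal, and \eqref{torque-b} shows that $\rho_k^2/J$ is constant.
\end{proof}

\subsection{The size parameter}

Consider a homographic rotopulsator. In $\mathbb S^3$ we may exchange the two planes, so there are two cases. In each of them we introduce a function $x(t)$, constants $s_k\ge0$, and the following notation:
$$
\begin{array}{lllll}
\text{Case I:}&\sigma r_k^2=s_k^2x,& h_k=\rho_k,& P_{kl}=\cos(a_l-a_k),& Q_{kl}=\cs(b_l-b_k);\\[2pt]
\text{Case II:}&\rho_k^2=s_k^2x,& h_k=ir_k,& P_{kl}=\cosh(b_l-b_k),& Q_{kl}=\cos(a_l-a_k).
\end{array}
$$
Case II occurs only for $\sigma=-1$. In both cases
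\begin{equation}\label{ckl}
h_k^2=1-s_k^2x,\qquad c_{kl}=s_ks_lP_{kl}\,x+Q_{kl}h_kh_l.
\end{equation}
We call a body \emph{axial} if $s_k=0$, which can happen only in Case I, and \emph{outer} otherwise. A \emph{shell} is the set of all outer bodies with a given value of $s_k$.

Since some distance varies, $x$ is not constant. We work on a time interval on which $x$, $\dot x$, and the $h_k$ do not vanish; by analyticity our conclusions will hold for all time. Adding $\pi$ to some phases, we may assume that $r_k\ge0$ and $\rho_k>0$ there, so $h_k$ depends only on $s_k$. All quantities become functions of $x$, and a prime denotes $d/dx$. The functions $I$ and $J$ are polynomials of degree one in $x$, with different zeros because $J+\sigma I=\sum_km_k$.

\begin{proposition}\label{reduced}
Put $Y=\dot x^2/(4x)$ and $W=\sum_km_ks_k^2/h_k^2$. Then, for every outer body,
\begin{equation}\label{key}
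\Big(\frac{Y}{h_k^2}\Big)'=\Lambda+G_k,\qquad G_k=\sum_{l\ne k}m_lS_{kl}\Big(\frac{s_l}{s_k}P_{kl}-\frac{h_l}{h_k}Q_{kl}\Big),
\end{equation}
where $\Lambda=\pm(A^2/I^2-\sigma B^2/J^2)$, with the upper sign in Case I. Moreover,
\begin{equation}\label{energy}
YW=\sigma\Big(2U+2E-\frac{A^2}{I}-\frac{B^2}{J}\Big).
\end{equation}
\end{proposition}

\begin{proof}
In both cases $\dot\theta_k^2=\sigma s_k^2Y/h_k^2$, so \eqref{energy} is the energy integral. Also $(\dot\theta_k^2)'=2\ddot\theta_k\theta_k'$, where $2\theta_k'=\pm\sigma s_k^2/(r_k\rho_k)$. Substituting \eqref{radial} gives \eqref{key}.
\end{proof}

Notice that $\Lambda$ is a nonzero rational function of $x$, the same for all bodies. By \eqref{energy}, $Y$ is algebraic, so \eqref{key} is an identity between algebraic functions and can be continued to complex $x$.

\section{Equality of the radii}

In this section we prove that a homographic rotopulsator has exactly one shell. We first study the square roots $\sn d_{kl}$, then show that there are at most two shells, and finally exclude the case of two.

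\subsection{The mutual distances as algebraic functions}

We drop the indices from $c,P,Q,S$ when the pair is clear. A pair that contains an outer body is of one of three kinds. Within a shell,
\begin{equation}\label{same}
c=Q+s^2(P-Q)x=P+(Q-P)h^2.
\end{equation}
For an outer and an axial body, which we call an \emph{axial pair}, $c=Qh$.

For two different shells, labelled $+$ and $-$, put $x_\pm=s_\pm^{-2}$, $\bar x=(x_++x_-)/2>0$, and $\Delta=(x_+-x_-)/2\ne0$. We parametrize the conic that carries $x$ and $h_+h_-$ by
$$
x=\bar x+\frac\Delta2\Big(\zeta+\frac1\zeta\Big),\qquad h_+h_-=\frac{s_+s_-\Delta}2\Big(\zeta-\frac1\zeta\Big).
$$
Then $x-x_\pm=\Delta(\zeta\mp1)^2/(2\zeta)$, so $\C(x,h_+h_-)=\C(\zeta)$ and $\C(x,h_+,h_-)=\C(\sqrt\zeta)$. For a pair joining the two shells,
\begin{equation}\label{cross}
c=\gamma_0+\gamma_1\zeta+\gamma_{-1}\zeta^{-1},\qquad \gamma_0=s_+s_-\bar xP,\quad\gamma_{\pm1}=\tfrac12s_+s_-\Delta(P\pm Q).
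\end{equation}

In the three cases, $c$ is constant exactly when $P=Q$, $Q=0$, and $P=Q=0$, respectively. Hence \emph{a pair at constant distance contributes nothing to $G_k$}.

\begin{lemma}\label{nonsquare}
If $c_{kl}$ is not constant, then $\sn d_{kl}\notin\C(x,h_k,h_l)$.
\end{lemma}

\begin{proof}
For the first two kinds of pairs, $1-c^2$ has a simple zero as a polynomial in $h$. For the third it is enough to find a simple zero with $\zeta\ne0,\infty$. This is clear if $\gamma_1\gamma_{-1}=0$. Otherwise, if both equations $c=\pm1$ had double roots, we would have $(1\mp\gamma_0)^2=4\gamma_1\gamma_{-1}$, so $\gamma_0=0$ and $4\gamma_1\gamma_{-1}=1$. But $\gamma_0=0$ means that $P=0$, and then $\gamma_1\gamma_{-1}<0$.
\end{proof}

\subsection{Averaging over the signs of the distances}

Let $L$ be the finite extension of $\C(x)$ generated by the $h_k$ and the $\sn d_{kl}$, and let $\Tr\colon L\to\C(x)$ be the trace divided by the degree. It commutes with $d/dx$. By Lemma \ref{nonsquare} and the transitivity of the trace, each term of $U$ or $G_k$ that comes from a pair at nonconstant distance has trace zero. Put $Y_0=\Tr Y$ and $Y_1=Y-Y_0$, and let $U_1$ be the part of $U$ that comes from these pairs. Equations \eqref{key} and \eqref{energy} split into
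\begin{equation}\label{split}
\Big(\frac{Y_0}{h_k^2}\Big)'=\Lambda,\qquad \Big(\frac{Y_1}{h_k^2}\Big)'=G_k,\qquad Y_1W=2\sigma U_1.
\end{equation}
The first equation no longer contains any gravitational term.

\begin{lemma}\label{two}
There are at most two shells. If there are two, then $Y_0=p\,h_+^2h_-^2/x$ for a constant $p\ne0$, and in Case I we have $B=0$, $p<0$, and $|Q_{kl}|\le1$ for all pairs.
\end{lemma}

\begin{proof}
For any two shells, \eqref{split} shows that
$$
\frac{Y_0}{h_+^2}-\frac{Y_0}{h_-^2}=\frac{(s_+^2-s_-^2)\,xY_0}{h_+^2h_-^2}
$$
is constant. So $Y_0=p\,h_+^2h_-^2/x$ and $\Lambda=-p/x^2$. As $\Lambda\ne0$, we have $p\ne0$. The zeros of $Y_0$ then determine the two shells, so there is no third. In Case I, $I$ is a multiple of $x$ and $J$ is not, so $\Lambda=-p/x^2$ gives $B=0$ and $p<0$. If also $\sigma=-1$, then $Q_{kl}=1$ by Remark \ref{equal-b}.
\end{proof}

\subsection{Exclusion of two shells}

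We will use the standard fact that square roots of nonzero elements of a field $K$ of characteristic zero are linearly independent over $K$ if no quotient of two of these elements is a square in $K$.

\begin{proposition}\label{oneshell}
A homographic rotopulsator has exactly one shell.
\end{proposition}

\begin{proof}
Suppose there are two. We will show that $Y_1=0$.

For a pair at nonconstant distance, its terms in $U_1$ and $G_k$ are $\C(\zeta)$-multiples of $\sqrt{1-c^2}$ or, for an axial pair, of $\sqrt{h^2(1-c^2)}$. We put two pairs in the same \emph{class} if the quotient of these radicands is a square in $\C(\zeta)$. Differentiation preserves the $\C(\zeta)$-multiples of a square root, so the last two equations in \eqref{split} hold for each class separately.

Fix a class, and let $\hat U$ and $\hat G_k$ be its contributions to $U_1$ and $G_k$. The function $\ell=Wh_+^2h_-^2$ is a polynomial of degree one in $x$, whose zero lies strictly between $x_+$ and $x_-$. With $Z=2\sigma\hat U/\ell$, we have $Z^2\in\C(\zeta)$ and
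\begin{equation}\label{Z}
(h_\mp^2Z)'=\hat G_k\quad\text{for every body $k$ of the shell $\pm$}.
\end{equation}
We claim that $Z=0$. Recall that $x\to\infty$ at the two ends $\zeta=0,\infty$.

\smallskip
\emph{Step 1: pairs whose distance stays bounded at one end.} Consider the pairs of the class that join the two shells and have $P=Q\ne0$. By \eqref{cross}, the two zeros of $1-c^2$ differ by $2/\gamma_1$. So these pairs all have the same $|P|$ and the same function $S$. For a body $k$ of the shell $\pm$, their contribution to $\hat G_k$ is
$$
\nu_kS\Big(\frac{s_\mp}{s_\pm}-\frac{h_\mp}{h_\pm}\Big),\qquad \nu_k=\sum m_lP_{kl},
$$
the sum running over these pairs. As $\zeta\to0$, the bracket has exact order $1/x$, and $S$ either tends to a nonzero limit or has exact order $x^{3/2}$. For every other pair of the class $c\to\infty$, and its contributions to $\hat U$ and $\hat G_k$ are $O(1)$ and $O(x^{-2})$.

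Thus $h_\mp^2Z$ is a Puiseux series that is $O(1)$ in the first case and $O(x^{1/2})$ in the second. In both cases its derivative is $o(S/x)$, so \eqref{Z} gives $\nu_k=0$ for all $k$. These pairs therefore cancel in every $\hat G_k$ and in $\hat U$. The end $\zeta=\infty$ gives the same conclusion for $P=-Q\ne0$, and we discard both sets of pairs.

Each remaining pair that is not axial has $c=\gamma_0+\gamma_1\zeta+\gamma_{-1}\zeta^{-1}$ with $\gamma_1\gamma_{-1}\ne0$, and contributes $O(x^{-3})$ to $\hat G_k$ at both ends. The function $1-c^2$ has four zeros in $\C\setminus\{0\}$, counted with multiplicity, and its simple zeros are the same for all pairs of the class. There are three possibilities:

(a) all four zeros are simple;

(b) there are two simple zeros $\zeta_1,\zeta_2$ and a double zero, whose square equals $\gamma_{-1}/\gamma_1=\zeta_1\zeta_2$;

(c) there are two double zeros. By the proof of Lemma \ref{nonsquare} the pair then lies within a shell, so $\gamma_1=\gamma_{-1}$ and the zeros are $\pm1$.

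In each case, at most two points are double zeros for pairs of the class.

\smallskip
\emph{Step 2: classes without axial pairs.} At either end, \eqref{Z} gives $h_\pm^2Z=e_\pm+O(x^{-2})$ with constants $e_\pm$. Then $e_+h_-^2-e_-h_+^2=O(1/x)$, which forces $e_+=e_-=0$. So $Z=O(x^{-3})$ at both ends, and $Z^2$, unless it vanishes identically, has at least 12 zeros counted with multiplicity.

Let us count its poles. Where $\ell\ne0$, the formula $Z=2\sigma\hat U/\ell$ shows that $Z$ has a singularity of order at most $1/2$ at a simple zero of $1-c^2$, at most $1$ at a double zero, and none elsewhere. Where $\ell=0$, we have $h_+h_-\ne0$ and $x$ is a local coordinate. Integrating \eqref{Z} there gives the bounds $1/2$, $2$, and $0$. Hence $Z^2$ has at most $2+2\cdot4=10$ poles, and so $Z=0$.

\smallskip
\emph{Step 3: classes with an axial pair.} We are in Case I. The radicand of an axial pair is a constant multiple of $(x-x_1)(x-x_\pm)$, where $x_1=(1-Q^{-2})x_\pm\le0$ by Lemma \ref{two}. Its simple zeros in $\zeta$ are the two points $\zeta_1,1/\zeta_1$ above $x_1$. So all axial pairs of the class have the same $x_1$. The other remaining pairs fall under (b) with $\gamma_1=\gamma_{-1}$. For them $c$ is of degree one in $x$, the coefficient of $S$ in \eqref{key} is constant, and $1-c^2$ is a constant multiple of $(x-x_1)(x-x_+)$ or of $(x-x_1)(x-x_-)$.

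All terms are therefore $\C(x)$-multiples of one of the functions
$$
R_\pm=\sqrt{(x-x_1)(x-x_\pm)},
$$
which are independent over $\C(x)$. Equation \eqref{Z} splits once more, and by symmetry it is enough to consider the part that belongs to $R_+$. For this part, $\hat UR_+$ is a polynomial of degree at most one. By \eqref{Z}, $Z$ is regular at the zero of $\ell$, so $Z=e/R_+$ with $e$ constant. If $e\ne0$, then $(h_+^2Z)'$ has exact order $x^{-2}$ at infinity. But the axial pairs of the shell $-$ belong to $R_-$, so $\hat G_k=O(x^{-3})$ for the bodies of that shell. Thus $e=0$, and the claim is proved.

\smallskip
\emph{Step 4: conclusion.} We have shown that $Y=Y_0$, and so $G_k=0$ for all outer bodies. In Case I, Lemma \ref{two} gives $\dot x^2=4p\,h_+^2h_-^2<0$, which is absurd. In Case II, take $k$ in the shell farther from the axis. Then
$$
\frac{s_l}{s_k}P_{kl}-\frac{h_l}{h_k}Q_{kl}\ge\frac{\rho_l}{\rho_k}-\frac{r_l}{r_k}\ge0,
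$$
and the last inequality is strict for $l$ in the other shell. So $G_k>0$, again a contradiction.
\end{proof}

\section{Classification of the homographic rotopulsators}

We can now state our main result.

\begin{theorem}\label{main}
Consider a homographic rotopulsator of the curved $N$-body problem in $\mathbb S^3$ or $\mathbb H^3$, with arbitrary positive masses. Then its moving bodies have equal masses and form, at all times, one orbit of a finite subgroup $\Gamma$ of $\mathbf T$.

Bodies at rest can be present only if, after a possible exchange of the two planes in $\mathbb S^3$, we have $B=0$, the group $\Gamma$ contains some $(a,0)\ne(0,0)$, and the second components of the elements of $\Gamma$ form a group of odd order. These bodies have a common mass. They occupy either the points $(0,0,\sn\psi_k,\cs\psi_k)$, where $k$ runs over the moving bodies, or, in $\mathbb S^3$, the antipodes of these points.

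Conversely, all these configurations carry homographic rotopulsators, provided that $\Gamma$ does not contain the antipodal map and contains some $(a,b)$ with $a\ne\pm b$.
\end{theorem}

In $\mathbb H^3$ the finite subgroups of $\mathbf T$ consist of rotations about the axis. So there the configuration is a regular polygon of equal masses (a segment counts as a 2-gon), to which a central body of any mass can be added if $B=0$.

By Proposition \ref{oneshell} the outer bodies have a common radius $r$. We may therefore assume that we are in Case I, with $s_k=1$ and $h_k=h=(1-x)^{1/2}$ for these bodies. We first derive conditions on the phases, and then show that they define a group. When there are no axial bodies, this part overlaps with \cite{T1}, \cite{T2}, and \cite{T4}; our proof is independent of those papers.

\subsection{Conditions on the phases}

\begin{lemma}\label{rest}
If there are axial bodies, then $B=0$.
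\end{lemma}

\begin{proof}
Let $M_0$ and $M_1$ be the total masses of the axial and the outer bodies. Then $J=M_0+M_1(1-x)$ vanishes at some $x_*>1$. Each nonconstant $1-c_{kl}^2$ is a polynomial in $x$ with simple zeros. Suppose $B\ne0$, and put $\delta=x-x_*$. For an axial body, \eqref{torque-b} reads $BM_1\dot x/J^2=O(\delta^{-3/2})$, so the algebraic function $\dot x^2$ is $O(\delta)$. But $U=O(\delta^{-1/2})$, so by \eqref{energy} it has exact order $\delta^{-1}$.
\end{proof}

Thus the axial bodies are at rest, and the left-hand sides of \eqref{torque-a} and \eqref{torque-b} vanish. In $\mathbb H^3$ we may take all $b_k=0$ by Remark \ref{equal-b}, so that $Q_{kl}=\cos(b_l-b_k)$ in both spaces. For an outer body $k$, equations \eqref{torque-a}, \eqref{torque-b}, and \eqref{key} give
\begin{equation}\label{three}
\begin{gathered}
\sum_{\rm outer}m_lS_{kl}\sin(a_l-a_k)=0,\\
\sum_{\rm outer}m_lS_{kl}\sin(b_l-b_k)+\sum_{\rm axial}m_l\frac{S_{kl}}h\sin(b_l-b_k)=0,\\
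\sum_{\rm outer}m_lS_{kl}(P_{kl}-Q_{kl})-\sum_{\rm axial}m_l\frac{S_{kl}}hQ_{kl}\quad\text{does not depend on }k.
\end{gathered}
\end{equation}

The following functions are linearly independent over $\C$: the constant $1$; the functions $S$ given by \eqref{same} with $P\ne Q$, one for each $\pm(P,Q)$; and the functions $S/h$ with $c=Qh$, one for each $Q^2$. Indeed, they are $\C(x)$-multiples of independent square roots, except that one function of the second kind may share its square root with one of the third. Their quotient is then a constant multiple of $h^{\pm2}$. Hence \eqref{three} holds for each group of terms separately.

To write the result, let $\omega=(\pi,\pi)\in(\mathbb R/2\pi\mathbb Z)^2$. Define a function $\mu$ on this torus by
$$
\mu(a_k,b_k)=m_k,\qquad \mu\big((a_k,b_k)+\omega\big)=-m_k
$$
for the outer bodies, and $\mu=0$ elsewhere. It is well defined because no two bodies coincide or are antipodal. Let $X$ be its support. We call the elements of $X-X$ \emph{differences}. For $y=(y_1,y_2)$ put $\bar y=(y_1,-y_2)$, and let $D$ be the union of the two diagonals $y_1=\pm y_2$.

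Adding $\omega$ to the phases of an outer body $l$ and changing the sign of $m_l$ does not alter the terms of \eqref{three}. If $y\notin D$, the terms with $(P,Q)=\pm(\cos y_1,\cos y_2)$ therefore involve just the values of $\mu$ at the points $(a_k,b_k)+(\pm y_1,\pm y_2)$. We obtain, for all $p\in X$:
\begin{itemize}
\item[(A)] $\mu(p+y)=\mu(p-y)$ if $y\notin D$;
\item[(B)] $\sgn\mu(p)\,[\mu(p+y)+\mu(p+\bar y)]$ does not depend on $p$ if $y\notin D$;
\item[(C)] $\sum\mu(p+y)\sin y_1/|\sin y_1|^3=0$, where $y\ne0,\omega$ runs over either one of the diagonals.
\end{itemize}
Here (A) comes from the first two lines of \eqref{three}, (B) from the third, and (C) from the sum and the difference of the constant terms in the first two.

The force on an axial body $j$ vanishes. Its components across and along the axis split in the same way, and give
\begin{equation}\label{axial}
\sum\mu(a,b)e^{ia}=0,\qquad \sum\mu(a,b)\sin(b-b_j)=0
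\end{equation}
for each $Q\ne0$, the sums running over the points $(a,b)\in X$ with $\cos(b-b_j)=Q$.

\begin{lemma}\label{exists}
Some difference lies outside $D$.
\end{lemma}

\begin{proof}
Otherwise $X$ lies in a translate of one diagonal, and the distances between outer bodies are constant. Some distance varies, so there is an axial pair with $Q\ne0$. The first sum in \eqref{axial} then has one or two terms. If it has two, their phases $a$ differ by $2y$, where $\cos y=Q\ne0,\pm1$, so the terms are independent over $\mathbb R$. In neither case can the sum vanish.
\end{proof}

\subsection{The group structure}

We call $y$ a \emph{period} if $\mu(\cdot+y)=\pm\mu$. Conditions (A) and (B) have two immediate consequences.
\begin{itemize}
\item[(P1)] If $p,p+y\in X$ and $y\notin D$, then $p+ny\in X$ for all integers $n$, and $\mu(p+ny)$ depends only on the parity of $n$.
\item[(P2)] Let $y\notin D$ be a difference, and suppose that $\bar y=\pm y$ or that $\bar y$ is not a difference. Then $\sgn\mu(p)\,\mu(p+y)$ is a nonzero constant on $X$. Hence $y$ is a period and all the outer masses are equal.
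\end{itemize}

\begin{lemma}\label{reflect}
For all $p,z\in X$ we have $\mu(2p-z)=\mu(z)$.
\end{lemma}

\begin{proof}
Translate so that $p=0$. By (A) we may assume that $z\in D\setminus\{0,\omega\}$. We attach to each $y$ the coordinates $[u,v]=[y_1+y_2,\,y_1-y_2]$, which determine it up to $\omega$. Then $D$ consists of the points with $u=0$ or $v=0$, the point $\bar y$ has coordinates $[v,u]$, and $\bar y=\pm y$ if and only if $u=\pm v$. By symmetry we may suppose that $z$ has coordinates $[0,v_0]$, with $v_0\ne0$.

Assume first that $v_0\ne\pi$. The equality $\mu(-z)=\mu(z)$ follows from (A) in each of two situations: if $y$ is a period and some $z+ny$ lies outside $D$; or, by (P1), if $y\notin D$ and two consecutive points $z+ny$, $z+(n+1)y$ belong to $X\setminus D$. We show that one of them occurs.

Suppose that all points of $X$ have $u\in\{0,\pi\}$. By Lemma \ref{exists} there is a difference $y$ with coordinates $[\pi,v]$, $v\ne0$. Either $v=\pi$ or $\bar y$ is not a difference, so $y$ is a period by (P2). Since $2v_0\ne0$, one of the points $z\pm y$ lies outside $D$.

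Suppose now that some $z'\in X$ has $u\notin\{0,\pi\}$. We may assume that its second coordinate is not $v_0$, for otherwise (A) allows us to replace $z'$ by $-z'$. Then $y=z'-z$ has coordinates $[u,v]$ with $v\ne0$, and $z+ny\in X$ for all $n$. For $n=\pm1,\pm2$ the first coordinate of $z+ny$ is not zero. So we are done unless $v_0+nv=v_0+n'v=0$ for some $n\in\{1,2\}$ and $n'\in\{-1,-2\}$. As $2v_0\ne0$, we have $n-n'=3$ and $3v=0$. Changing the sign of $y$ if necessary, we may assume that $v_0+v=0$. Then $z+2y\notin D$, and also $z+3y\notin D$ unless $3u=0$. In that last case $u=\pm v$, so $y$ is a period by (P2).

It remains to consider $v_0=\pi$, for which $-z=z+\omega$. In the sum (C) over the diagonal that contains $z$, the terms $y$ and $-y$ cancel by what we have just proved, except for $y=\pm z$. These two terms add up to $\pm2\mu(z)\ne0$. So this case does not occur.
\end{proof}

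\begin{proof}[Proof of Theorem \ref{main}]
Translate the phases so that $\mu(0)>0$, and let $G$ be the group generated by $X$. By Lemma \ref{reflect}, $\mu$ is invariant under $2G$. Hence $G$ is finite and $\omega\in G\setminus2G$. A finite subgroup of the torus has two generators, so $G/2G$ has at most four elements, and the subgroup $H=2G\cup(2G+\omega)$ has index at most two. The set $X$ is a union of cosets of $H$, contains $H$, and generates $G$, so $X=G$. The set $\Gamma=\{\mu>0\}$ consists of $2G$ and at most one more coset of $2G$. It is therefore a subgroup, and the outer bodies form one of its orbits.

Take $y\in G\setminus D$. If (P2) does not apply to $y$, then $\bar y\in G$ and $\bar y\ne\pm y$, and (P2) applies to $y-\bar y=(0,2y_2)$. So the outer masses are equal.

Suppose there are axial bodies. Then $B=0$ by Lemma \ref{rest}. Define $\lambda$ on the circle by $\lambda(b_j)=m_j$ and $\lambda(b_j+\pi)=-m_j$ for these bodies, and $\lambda=0$ elsewhere. For a given outer body, at most one axial body can have $Q=0$, so the second line of \eqref{three} shows that none does. The other axial terms of \eqref{three} show that $\lambda(b_k+y)=\lambda(b_k-y)$ and that this value is the same for all outer bodies $k$. Thus $\lambda$ is invariant under the second components of $\Gamma$. Since $\lambda(\cdot+\pi)=-\lambda$, these components form a group $(2\pi/n)\mathbb Z$ with $n$ odd.

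By the second equation in \eqref{axial}, this group is symmetric about each $b_j$, so $b_j\in(\pi/n)\mathbb Z$. The axial bodies therefore have equal masses and fill either $(2\pi/n)\mathbb Z$ or its translate by $\pi$. The first equation in \eqref{axial}, with $Q=1$, shows that $\Gamma$ contains some $(a,0)\ne(0,0)$.

For the converse, take one of the configurations in the statement, with a common $\theta$ for the outer bodies. It is invariant under $\Gamma$ and under the isometry that reverses both phases about any one of its bodies. So the right-hand sides of \eqref{torque-a} and \eqref{torque-b} vanish, and \eqref{radial} is the same for all outer bodies. The force on an axial body vanishes, along the axis by the same isometry and across it by the rotation $(a,0)$. With $\dot\alpha=A/I$ and $\dot\beta=B/J$, the system reduces to one equation of second order for $\theta$. For $(A,B)\ne(0,0)$, each of its nonconstant solutions gives a rotopulsator, because by \eqref{same} an element $(a,b)\in\Gamma$ with $a\ne\pm b$ yields a distance that varies.
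\end{proof}

\section{Homographic orbits about a centre}

In this section we classify the orbits of Definition \ref{def-centred}. We first show that the rotation, if there is one, has a fixed axis, and then treat the orbits that do not rotate.

\begin{theorem}\label{centred}
In a centred homographic orbit at most one body, of arbitrary mass, rests at the centre. The others have equal masses and equal distances from the centre, and one of the following holds:

{\rm(i)} they form a regular $n$-gon, $n\ge2$, which stays in a fixed totally geodesic plane through the centre;

{\rm(ii)} they move on fixed rays, at the vertices of a Platonic solid, a cuboctahedron, or an icosidodecahedron.

All these orbits exist.
\end{theorem}

We keep the notation of Case I, with $x=\sigma r^2$, $s_k=|\xi_k|$, $P_{kl}=u_k\cdot u_l$, and $Q_{kl}=1$, where $u_k=\xi_k/s_k$ for the outer bodies. Let $r_0$ be a value taken by $r$. The functions $U,W,G_k,S_{kl}$ are analytic for $0<r\le r_0$, and $U=O(r^{-1})$, $G_k=O(r^{-3})$, $S_{kl}=O(r^{-3})$ as $r\to0$.

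\subsection{The axis of rotation}

\begin{lemma}\label{pizzetti}
In a centred homographic orbit, either the bodies move on fixed rays, or they stay in a fixed plane through the centre and rotate with nonzero angular momentum.
\end{lemma}

\begin{proof}
Define $\Omega(t)\in\mathbb R^3$ by $r^2R^{-1}\dot Rv=\Omega\times v$, and let $\mathbb I$ be the inertia tensor of the points $\xi_k$ about the origin. The angular momentum $R\,\mathbb I\Omega$ about the centre is constant. Hence $\Omega$ satisfies Euler's equations up to a change of time, and $|\mathbb I\Omega|$ and $2T=\Omega\cdot\mathbb I\Omega$ are constant. Put $I_0=\sum_km_ks_k^2$ and $K=2T/I_0$. If $K=0$, then $\Omega\times\xi_k=0$ for all $k$, and the rays are fixed. Assume $K>0$.

The computation of Proposition \ref{reduced} now gives
$$
YW=2\sigma(U+E)-\frac{2T}x,\qquad |\Omega\times u_k|^2=x^2\Big[\Big(\frac Y{h_k^2}\Big)'-G_k\Big].
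$$
Consider the linear map $\mathcal Bv=r^2\dot\Omega\times v+\Omega\times(\Omega\times v)$, for which $v\cdot\mathcal Bv=-|\Omega\times v|^2$. The equation for the angular momentum of body $k$ is
$$
\xi_k\times\mathcal B\xi_k=r^4\sum_{l\ne k}m_lS_{kl}\,\xi_k\times\xi_l.
$$
These formulas express $\mathcal Bu_k$, along the orbit, as an analytic function of $r\in(0,r_0]$ that tends to $-Ku_k$ as $r\to0$. Let $V$ be the span of the $\xi_k$. Choosing a basis among them, we see that the quadratic form $|\Omega\times v|^2$ on $V$ also extends to an analytic function of $r\in(0,r_0]$, with limit $K|v|^2$.

If $\dim V=3$, the form is degenerate along the orbit, hence for all $r$, which contradicts $K>0$. If $\dim V=2$, let $I_1,I_2$, and $I_0=I_1+I_2$ be the principal moments, and let $\Omega_V$ be the projection of $\Omega$ on $V$. Then $I_1I_2|\Omega_V|^2=2TI_0-|\mathbb I\Omega|^2$ is constant. The square of the difference of the two eigenvalues of the form is $|\Omega_V|^4$. It is analytic in $r$ and tends to zero, so $\Omega_V=0$ and the plane $RV$ is fixed. If $\dim V=1$, the line $RV$ is orthogonal to the constant nonzero angular momentum.
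\end{proof}

\subsection{Orbits that do not rotate}

\begin{lemma}\label{homothetic}
If the bodies of a centred homographic orbit move on fixed rays, then there is only one shell.
\end{lemma}

\begin{proof}
We have $(Y/h_k^2)'=G_k$ and $YW=2\sigma(U+E)$. Write $\sn d_{kl}=\sqrt{\sigma x}\,g_{kl}(x)$. The function $g_{kl}=[(1-c_{kl}^2)/x]^{1/2}$ does not depend on $\sigma$, and is analytic and positive for $-\infty<x\le\sigma r_0^2$ and for $x\le0$. A loop around $x=0$ changes the signs of $U$ and $G_k$, so the term in $E$ separates from the others and
$$
\Big(\frac{2\sigma U}{Wh_k^2}\Big)'=G_k.
$$
Both sides are $\sqrt{\sigma x}$ times a function that does not depend on $\sigma$. By analytic continuation we may therefore take $\sigma=-1$ and let $y=-x$ tend to $+\infty$. With $e_k=2U/(Wh_k^2)$, the equation becomes $de_k/dy=G_k$.

As $y\to\infty$, $U$ has a finite positive limit, so $e_k\to p/s_k^2$, where $p>0$ does not depend on $k$. Since $e_k$ is algebraic, $G_k=o(1/y)$. Now an outer body on another ray contributes $O(y^{-3})$ to $G_k$, and a central mass $m_0$ contributes $-m_0/(s_k^4y^2)+O(y^{-3})$. An outer body on the same ray with $s_l<s_k$ contributes a negative term of exact order $1/y$. Looking at the outermost body of each ray, we conclude that no ray carries two outer bodies. Hence, with $m_0=0$ if there is no central body,
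$$
e_k=\frac p{s_k^2}+\frac{m_0}{s_k^4\,y}+O(y^{-2}),\qquad \frac{2U}W=(1+s_k^2y)e_k=py+\frac{p+m_0}{s_k^2}+O(y^{-1}).
$$
The function $2U/W$ does not depend on $k$, and $p+m_0>0$, so all the $s_k$ are equal.
\end{proof}

A finite subset of the unit sphere $\mathbb S^2$ is called \emph{balanced} if, for each of its points $u$ and each distance, the sum of its points at that distance from $u$ is a multiple of $u$. Leech proved that a balanced set with at least two points is one of the following (\cite{L}, see also \cite{CEKS}): a regular polygon on a great circle, the 2-gon included; such a polygon together with both poles; or the radial projection of the vertices, the midpoints of the edges, or the centres of the faces of a Platonic solid, or of a union of these sets.

\begin{proof}[Proof of Theorem \ref{centred}]
In the second case of Lemma \ref{pizzetti}, the orbit is a homographic rotopulsator with all $b_k=0$, and Theorem \ref{main} gives (i).

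In the first case there is one shell, by Lemma \ref{homothetic}. It has at least two bodies, since a single one would move the central body. The functions $G_k$ are all equal, and $\sum_lm_lS_{kl}\,u_k\times u_l=0$. The functions $S$ that belong to different values of $P$ are linearly independent. So, for each $P<1$,
$$
\sum_{l:\,u_k\cdot u_l=P}m_l\quad\text{does not depend on }k,\qquad\text{and}\qquad\sum_{l:\,u_k\cdot u_l=P}m_l\,u_k\times u_l=0.
$$
Summing the first expression over $P$, we see that the outer masses are equal. The set $\{u_k\}$ is then balanced, and all its points have the same number of neighbours at each distance.

We now go through Leech's list. A polygon with its poles has this property only if it is an octahedron. For the Platonic sets, consider the number of nearest neighbours of a point. It is at most five, because two of them subtend an angle larger than $\pi/3$ at that point, and it is a multiple of the order of the rotation about that point. So two kinds of points can occur together only if the orders are $3$ and $3$, or $2$ and $4$. The first case is the cube. In the second, the vertices and the midpoints of the edges of the octahedron have four and two nearest neighbours, respectively, which is not allowed. The sets with one kind of point are the seven polyhedra in (ii).

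Conversely, the symmetry group of each of these configurations is transitive on the vertices, and it makes the force radial at each vertex and zero at the centre. The equations then reduce to a single one for the common radius.
\end{proof}

\subsection{A characterization of flat space}

\begin{corollary}\label{flat}
Let $N\ge2$ and let the masses be pairwise distinct. In Euclidean space there are homographic solutions that rotate and have a turning point, and also homographic solutions that do not rotate. In $\mathbb S^3$ and $\mathbb H^3$ there is no homographic rotopulsator, no rotopulsator with a turning point, and no centred homographic orbit. The same is true whenever the masses take at least three values.
\end{corollary}

\begin{proof}
Any masses have a collinear central configuration, which yields the Euclidean solutions, \cite{Win}. The rest follows from Criterion \ref{crit} and Theorems \ref{main} and \ref{centred}, since in all the orbits they list at least two masses are equal and the masses take at most two values.
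\end{proof}

\section{Final remarks}

In flat space, the same central configurations generate both the relative equilibria and the pulsating homographic orbits. Curvature breaks this link. Relative equilibria survive for all masses, while the pulsating orbits considered here survive only when a symmetry protects them. This is a statement about exact solutions. By continuous dependence on the curvature, small systems can still follow the Euclidean orbits closely for a long time.

We have not classified all the solutions of the form given in Definition \ref{def-roto}. Our results leave open the existence of rotopulsators for which neither projection keeps its shape. By Criterion \ref{crit}, such an orbit would never have a turning point, and it could not be both bounded and hyperbolically rotating. We know of no example, in curved or in flat space.

Our definitions also refer to a fixed axis or a fixed centre, and measure size by orthogonal projection. For rotopulsators with a turning point, Criterion \ref{crit} shows that this measure is forced by the equations. For orbits that do not rotate it is a choice. It would be interesting to know which further orbits appear if one asks only that the ratios of the mutual distances be constant.

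\end{document}
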